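\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}
\begin{center}
{\LARGE\bf Semistability of cubulated groups via cuts of halfspaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof of Shepherd's theorem that a group acting properly and cocompactly on a CAT(0) cube complex is semistable at infinity. The proof takes place in the given cube complex and treats any number of ends at once. It rests on one fact about halfspaces: modulo finite cuts of the whole complex, every finite cut of a halfspace lies uniformly close to the bounding hyperplane.
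\end{abstract}

\tableofcontents

\section{Introduction}

Two proper rays in a connected, locally finite CW complex can be properly homotopic only if they converge to the same end. The complex is called \emph{semistable at infinity} when the converse holds. A finitely presented group is \emph{semistable at infinity} if it acts properly and cocompactly on a simply connected complex with this property, and the choice of complex is immaterial \cite{Geo08}. It is a long-standing question whether every finitely presented group, or even every CAT(0) group, is semistable at infinity; see \cite{Mih25,GS19}. For CAT(0) cube complexes, Brady and Meier gave sufficient conditions \cite{BM01}, and Shepherd settled the question for all \emph{cubulated} groups, that is, groups acting properly and cocompactly on such a complex. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 1.1]{She23}}]\label{thm:semistable}
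If a group $G$ acts properly and cocompactly on a CAT(0) cube complex $X$, then $X$, and hence $G$, is semistable at infinity.
\end{thm}

The proof in \cite{She23} first reduces to one-ended groups, using theorems of Dunwoody \cite{Dun85}, Mihalik--Tschantz \cite{MT92} and Sageev--Wise \cite{SW15}. It then changes the cubulation by two iterative constructions. The first, which involves panel collapse \cite{HT19} and accessibility, makes all halfspaces one-ended. The second makes all intersections of two transverse halfspaces deep. In the resulting complex a loop can be pushed towards infinity by covering it with halfspaces and pushing each piece within its halfspace.

We keep this way of pushing, but show that it already works in $X$. Halfspaces need not be one-ended. It is enough that a connected set lying deep in a halfspace sees at most one end of the halfspace over each end of $X$. The next theorem makes this precise. Here $\h^*$ is the halfspace opposite to $\h$, and paths and distances are taken in the 1-skeleton.

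\begin{thm}\label{thm:halfspaces}
Let $G$ and $X$ be as in Theorem \ref{thm:semistable}. There is an integer $R\geq0$ such that, for every halfspace $\h$ and every finite $E\subseteq X^0$, there is a finite $F\subseteq X^0$ with the following property. Vertices $x,y\in\h$ are joined by a path in $\h-E$ whenever
\begin{enumerate}
\item\label{item:far} they are joined by a path in $X-F$, and
\item\label{item:deep} they are joined by a path whose vertices are all at distance greater than $R$ from $\h^*$.
\end{enumerate}
\end{thm}

The paths in \ref{item:far} and \ref{item:deep} may be different. Condition \ref{item:deep} cannot be dropped, since a one-ended $X$ can contain an infinite-ended halfspace \cite[Section 6]{She23}.

To prove Theorem \ref{thm:halfspaces} we restrict the finite cuts of $\h$ to the bounding hyperplane, where the stabilizer of $\h$ acts cocompactly. Beyond basic facts about cube complexes and trees, the argument needs two classical results: the Dicks--Dunwoody theorem on nested cuts of a graph, and Linnell's accessibility theorem. Intersections of halfspaces need no preparation. Only finitely many of them matter at a time, so those that do not reach a given end can be avoided by shrinking the neighborhood of that end. The reduction to one-ended groups and both changes of cubulation thus disappear. We do not recover the theorems of \cite{She23} on the existence of improved cubulations, which are of independent interest.

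The idea that accessibility of hyperplane stabilizers controls the ends of halfspaces is also Shepherd's, and Mihalik and Shepherd use it for group splittings in \cite{MS23}. The view of accessibility as finite generation of an algebra of cuts comes from \cite{DD89,TW93}; see also \cite{Ham18}. Bowditch \cite{Bow02} obtains finiteness results for invariant subalgebras of cuts that are close to our Lemma \ref{lem:finite}, and we claim no novelty for that lemma.

Section \ref{sec:prelim} states the results that we quote. Theorem \ref{thm:halfspaces} is proved in Section \ref{sec:halfspaces}, and Theorem \ref{thm:semistable} in Section \ref{sec:semistability}.

\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) cube complexes}

Throughout, $G$ acts properly and cocompactly on a CAT(0) cube complex $X$. Thus $X$ is uniformly locally finite, and the finite subgroups of $G$ have bounded order \cite[Corollary II.2.8]{BH99}. Paths and geodesics are edge paths, and $d$ is the metric of the 1-skeleton. For a subcomplex $Y$ and a set $E\subseteq X^0$, we write $Y-E$ for the union of the cubes of $Y$ with no vertex in $E$.

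The cubes disjoint from a given hyperplane form two subcomplexes $\h,\h^*$, called \emph{halfspaces}, whose vertex sets partition $X^0$. We use the following standard facts \cite{Sag95,Wis12}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:geodesic} A path is a geodesic if and only if it crosses no hyperplane twice. The distance from a vertex to another vertex, or to a halfspace, is the number of hyperplanes separating them. In particular $X^1$ is bipartite.
\item\label{C:convex} A halfspace is simply connected and contains every geodesic between two of its vertices.
\item\label{C:boundary} The vertices of $\h$ adjacent to $\h^*$ induce a connected subgraph $\partial\h$ of $X^1$.
\end{enumerate}
If $g\in G$ takes one edge oriented from $\h$ to $\h^*$ to another such edge, then $g\h=\h$. Since there are finitely many $G$-orbits of oriented edges, the stabilizer $G_\h$ acts properly and cocompactly on $\partial\h$. There are also finitely many $G$-orbits of halfspaces.

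\subsection{Cuts and trees}

\begin{defn}
Let $\Gamma$ be a connected graph. For $A\subseteq\Gamma^0$, write $A^c=\Gamma^0\setminus A$, and let $\delta_\Gamma A$ be the set of edges joining $A$ to $A^c$. We call $A$ a \emph{cut} of $\Gamma$ if $\delta_\Gamma A$ is finite. The cuts form a Boolean algebra of subsets of $\Gamma^0$. A cut of a complex means a cut of its 1-skeleton.

A family of subsets of $\Gamma^0$ is \emph{nested} if, for any two members $A,B$, one of the sets $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty. Two sets are \emph{almost equal} if their symmetric difference $A\triangle B$ is finite.
\end{defn}

The following theorem makes no cocompactness assumption.

\begin{thm}[{Dicks--Dunwoody \cite[Theorem II.2.20]{DD89}}]\label{thm:DD}
The Boolean algebra of cuts of a connected graph $\Gamma$ is generated by a nested family that is invariant under $\operatorname{Aut}(\Gamma)$ and closed under complements.
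\end{thm}

Nested families give trees by a construction of Dunwoody \cite{Dun79}. In the form below it is the one-dimensional case of the cubing of a wallspace \cite{Nic04}. A \emph{half-tree} is one of the two components left by deleting an open edge from a tree.

\begin{prop}\label{prop:tree}
Let a group $H$ act on a connected graph $\Gamma$. Let $\cW$ be an $H$-invariant nested family of non-empty subsets of $\Gamma^0$, closed under complements, such that any two vertices are separated by only finitely many members of $\cW$. Then there are an action of $H$ on a tree $T$ and an equivariant map $f:\Gamma^0\to T^0$ such that taking $f$-preimages is a bijection from the half-trees of $T$ to $\cW$.
\end{prop}

\subsection{Accessibility}

\begin{thm}[{Linnell \cite{Lin83}; see \cite[Theorem 1]{Wei12}}]\label{thm:Linnell}
Let $H$ be a finitely generated group and let $M\geq1$. Suppose that $H$ acts cocompactly on a tree $T$ so that:
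\begin{enumerate}
\item\label{L:order} edge stabilizers have order at most $M$;
\item\label{L:minimal} there is no proper non-empty invariant subtree;
\item\label{L:valence} at each vertex of $T$ of valence two, the two edges lie in the same orbit.
\end{enumerate}
Then the number of orbits of edges is bounded in terms of $H$ and $M$ alone.
\end{thm}

The statement in \cite{Wei12} concerns minimal graphs of groups that are \emph{weakly reduced}, meaning that no vertex of valence two has both edge inclusions surjective. To translate, subdivide the inverted edges of $T$. This keeps the number of edge orbits, and if that number is at least two then \ref{L:minimal} and \ref{L:valence} make the quotient graph of groups minimal and weakly reduced.

\section{Controlling the ends of halfspaces}\label{sec:halfspaces}

Theorem \ref{thm:halfspaces} comes from the following description of the cuts of a halfspace $\h$. Call a cut $A$ of $\h$ \emph{$R$-shallow} if all endpoints of edges in $\delta_\h A$ lie within distance $R$ of $\h^*$.

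\begin{prop}\label{prop:cuts}
There is an integer $R\geq0$ such that every cut $A$ of every halfspace $\h$ can be written as $A=A'\triangle A''$, where $A'$ is an $R$-shallow cut of $\h$ and $A''$ is a cut of $X$.
\end{prop}

We give the deduction first.

\begin{proof}[Proof of Theorem \ref{thm:halfspaces}]
Take $R$ from Proposition \ref{prop:cuts}. As $\h$ is connected and locally finite, $\h-E$ has finitely many components, and the vertex set $A$ of each is a cut of $\h$. Write each as $A'\triangle A''$, and let $F$ consist of $E$ and the endpoints of the edges in all the sets $\delta_XA''$.

Suppose that $x,y$ satisfy \ref{item:far} and \ref{item:deep}. Then $x\notin E$, so $x$ lies in one of the sets $A$. The path in \ref{item:far} has no edge in $\delta_XA''$, so $A''$ contains both or neither of $x,y$. The path in \ref{item:deep} lies in $\h$ and has no edge in $\delta_\h A'$, so the same holds for $A'$. Hence $y\in A$.
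\end{proof}

For Proposition \ref{prop:cuts} we need to express Linnell's theorem in terms of cuts.

\begin{lem}\label{lem:finite}
Let $H$ be a group whose finite subgroups have bounded order, acting properly and cocompactly on a connected graph $\Gamma$. Let $\cF$ be an $H$-invariant nested family of cuts of $\Gamma$, closed under complements, each of which contains infinitely many vertices. Call $A,B\in\cF$ \emph{similar} if $B$ is almost equal to an $H$-translate of $A$ or of $A^c$. Then $\cF$ has finitely many similarity classes.
\end{lem}

\begin{proof}
Let $A_1,\dots,A_n\in\cF$ be pairwise dissimilar, and let $\cW$ consist of the translates of the $A_i$ and the $A_i^c$. By properness, a given edge lies in $h\,\delta_\Gamma A_i$ for only finitely many $h\in H$, so any two vertices are separated by only finitely many members of $\cW$. Let $f:\Gamma^0\to T^0$ be as in Proposition \ref{prop:tree}. The tree $T$ has exactly $n$ orbits of edges and $H$ is finitely generated, so to bound $n$ it suffices to check the conditions of Theorem \ref{thm:Linnell}. We use the following observation.
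\begin{quote}
$(*)$\quad If $B\subseteq\Gamma^0$ meets $hB$ for only finitely many $h\in H$, then $B$ is finite.
\end{quote}
Indeed, such a set meets each of the finitely many vertex orbits in a finite set.

\ref{L:order} The stabilizer of an edge of $T$ preserves the finite non-empty set $\delta_\Gamma A$ for some $A\in\cW$. It is therefore finite, and its order is bounded by the hypothesis on $H$.

\ref{L:minimal} Suppose that $T'$ is a proper non-empty invariant subtree. Take an edge $e$ with exactly one endpoint in $T'$, and let $T_e$ be the half-tree at $e$ that misses $T'$. If $hT_e$ meets $T_e$ then $he=e$. By \ref{L:order} and $(*)$, the member $f^{-1}(T_e)$ of $\cW$ is finite, a contradiction.

\ref{L:valence} Let $v\in T^0$ have valence two. Its stabilizer is finite by \ref{L:order}, so $f^{-1}(v)$ is finite by $(*)$. The two edges at $v$ bound half-trees whose vertex sets differ only by $v$, so the corresponding members of $\cW$ are almost equal. They must then come from the same $A_i$, so the two edges lie in the same orbit.
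\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cuts}]
There are finitely many orbits of halfspaces, so it is enough to find $R$ for a single $\h$. Let $\cE$ be the nested generating family for the cuts of $\h$ given by Theorem \ref{thm:DD}. For a cut $A$ of $\h$, call $A\cap\partial\h$ its \emph{trace}; this is a cut of the connected graph $\partial\h$.

Apply Lemma \ref{lem:finite} to the action of $G_\h$ on $\partial\h$, and to those traces of members of $\cE$ that are infinite and have infinite complement in $\partial\h$. Choose $A_1,\dots,A_n\in\cE$ whose traces represent the similarity classes, and choose $R$ so that each $A_i$ is $R$-shallow. The $R$-shallow cuts of $\h$ form a $G_\h$-invariant Boolean algebra $\cS$, which contains $\emptyset$, $\h^0$ and the $A_i$. So every $A\in\cE$ has the following property:
\begin{quote}
the trace of $A$ is almost equal to the trace of some $A'\in\cS$.
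\end{quote}
This property is preserved by complements and finite intersections. Since $\cE$ generates, it holds for every cut $A$ of $\h$.

Given $A$ and such an $A'$, put $A''=A\triangle A'$. This is a cut of $\h$ with finite trace. An edge of $X$ leaving $A''$ either belongs to $\delta_\h A''$ or joins a vertex of the trace to $\h^*$. There are finitely many edges of each kind, so $A''$ is a cut of $X$.
\end{proof}

\section{Semistability at infinity}\label{sec:semistability}

Let $R$ be as in Theorem \ref{thm:halfspaces}. We begin by covering a neighborhood of infinity with finitely many connected sets to which that theorem applies.

\begin{lem}\label{lem:cover}
For every finite $C\subseteq X^0$ there is a finite family $\mathcal K$ of connected subgraphs of $X^1$ such that:
\begin{enumerate}
\item all but finitely many edges of $X$ lie in a member of $\mathcal K$;
\item each $K\in\mathcal K$ lies in a halfspace $\h_K\subseteq X-C$ with $d(K,\h_K^*)>R$.
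\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $C$ contains a vertex $o$. Let $a$ be the number of hyperplanes that separate two vertices of $C$, let $b$ bound the number of edges in a ball of radius $R$, and put $\rho=a+b+1$. For each of the finitely many vertices $v$ with $d(o,v)=\rho$, let $K_v$ be the subgraph induced by
\[
\{x\in X^0\mid d(o,x)=d(o,v)+d(v,x)\}.
\]
It is connected, since it contains the geodesics from $v$ to each of its vertices. As $X^1$ is bipartite, every edge lies on a geodesic starting at $o$. So every edge with both endpoints at distance at least $\rho$ from $o$ lies in some $K_v$.

Among the $\rho$ hyperplanes separating $o$ from $v$, there is one that separates no two vertices of $C$ and crosses no edge of the $R$-ball about $v$. Let $\h$ be its halfspace containing $v$. Then $C\subseteq\h^*$ and $d(v,\h^*)>R$. Let $x$ be a vertex of $K_v$. A hyperplane separating $v$ from $\h^*$ separates $v$ from $o$, so a geodesic from $o$ to $x$ through $v$ cannot cross it again after $v$. It therefore separates $x$ from $\h^*$. By \ref{C:geodesic}, $d(x,\h^*)\geq d(v,\h^*)>R$.
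\end{proof}

Now fix an end of $X$. For finite $F\subseteq X^0$, let $U(F)$ be the component of $X-F$ determined by this end, so that $U(F')\subseteq U(F)$ when $F\subseteq F'$. The next lemma adapts the pushing argument of \cite[Section 5]{She23}.

\begin{lem}\label{lem:push}
For every finite $C\subseteq X^0$ there is a finite $D=D(C)\subseteq X^0$ with the following property. For every finite $E\subseteq X^0$ there is a finite $F=F(C,E)\subseteq X^0$ such that every path in $U(D)$ with endpoints in $U(F)$ is homotopic in $X-C$, relative to its endpoints, to a path in $X-E$.
\end{lem}

\begin{proof}
Take $\mathcal K$ from Lemma \ref{lem:cover}. Choose $D$ so large that every edge of $X-D$ lies in a member of $\mathcal K$, and so that for all $K,K'\in\mathcal K$ (possibly equal):
\begin{quote}
$(\dagger)$\quad if $K\cap K'$ meets $U(D)$, then it meets $U(F)$ for every finite $F$.
\end{quote}
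To arrange $(\dagger)$, go through the finitely many pairs $K,K'$, and whenever $K\cap K'$ misses some $U(F)$, add one such $F$ to $D$. Given $E$, let $F$ be the union of $E$ and the finite sets provided by Theorem \ref{thm:halfspaces} for $E$ and the halfspaces $\h_K$, $K\in\mathcal K$.

Let $\alpha$ be a path in $U(D)$ with vertices $x_0,\dots,x_m$, where $x_0,x_m\in U(F)$. Choose $K_i\in\mathcal K$ containing the edge $x_{i-1}x_i$, and write $\h_i=\h_{K_i}$. Put $y_0=x_0$ and $y_m=x_m$. For $0<i<m$ we have $x_i\in K_i\cap K_{i+1}\cap U(D)$, so by $(\dagger)$ there is a vertex
\[
y_i\in K_i\cap K_{i+1}\cap U(F).
\]
For $1\leq i\leq m$, the vertices $y_{i-1},y_i$ are joined by a path in $U(F)$ and by a path in $K_i$. By Theorem \ref{thm:halfspaces} they are joined by a path $\beta_i$ in $\h_i-E$.

Let $\gamma_i$ be a geodesic from $x_i$ to $y_i$, so $\gamma_0$ and $\gamma_m$ are constant. By \ref{C:convex}, the loop formed by the edge $x_{i-1}x_i$ and the paths $\gamma_i,\beta_i,\gamma_{i-1}$ lies in $\h_i$ and is null-homotopic there. Since $\h_i\subseteq X-C$, these null-homotopies combine to give the required homotopy from $\alpha$ to $\beta_1\cdots\beta_m$.
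\end{proof}

It remains to stack these homotopies, which is a standard step (compare \cite[Theorem 2.1]{Mih83}).

\begin{proof}[Proof of Theorem \ref{thm:semistable}]
Let $r,s$ be proper rays converging to the same end, and define $U(\cdot)$ using this end. By cellular approximation we may assume that $r$ and $s$ are edge paths with vertices at integer times. Choose finite sets $C_0\subseteq C_1\subseteq\cdots$ with union $X^0$ such that $D(C_n)\subseteq C_{n+1}$.

We construct integers $t_0<t_1<\cdots$ and paths $\alpha_n$ from $r(t_n)$ to $s(t_n)$ such that $\alpha_n$, $r([t_n,\infty))$ and $s([t_n,\infty))$ all lie in $U(C_{n+1})$. For $n=0$ this is possible because both rays eventually lie in the connected set $U(C_1)$. Given $t_n$ and $\alpha_n$, let $F=F(C_n,C_{n+2})$, and choose $t_{n+1}>t_n$ so that both rays stay in $U(F\cup C_{n+2})$ from time $t_{n+1}$ on. Consider the path that runs back along $r$ from $r(t_{n+1})$ to $r(t_n)$, then along $\alpha_n$, and then along $s$ to $s(t_{n+1})$. It lies in $U(D(C_n))$ and has endpoints in $U(F)$. By Lemma \ref{lem:push} it is homotopic in $X-C_n$, relative to its endpoints, to a path $\alpha_{n+1}$ in $X-C_{n+2}$. This path lies in $U(C_{n+2})$ because its endpoints do.

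The homotopy at step $n$ gives a map $[t_n,t_{n+1}]\times[0,1]\to X-C_n$ that restricts to $r$ and $s$ on the horizontal sides and to $\alpha_n$ and $\alpha_{n+1}$ on the vertical sides. These maps glue to a homotopy $[t_0,\infty)\times[0,1]\to X$ between tails of $r$ and $s$. It is proper because each compact subset of $X$ is disjoint from $X-C_n$ for all large $n$. Every proper ray is properly homotopic to its tails, so $r$ and $s$ are properly homotopic.
\end{proof}

\end{document}
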